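# A Short Analysis of Online Bipartite Matching with Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit vertex-weighted online bipartite matching in which a matched resource comes back after a fixed duration $d$. The main theorem of Delong, Farhadi, Niazadeh, Sivan and Udwani states that Periodic Reranking is $0.589$-competitive in this model. We give a short, self-contained proof for the same algorithm, parameter and benchmark. It uses one comparison run, in which a resource is deleted for $d$ arrivals, and an inequality in one variable that reduces to its two endpoints.

The same comparison run also gives a short proof of the optimal ratio $1-1/e$, recently obtained by Cheng with a different algorithm. We replace the Poisson processes and suspended sets of ranks in that work by a single uniform seed, divided by a delayed upper bound.

## 1. Introduction

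Many marketplaces lend their supply instead of selling it. A server, a room or a hospital bed is assigned to a request, stays occupied for a while, and can then be assigned again. The basic model of such a market is *online bipartite matching with reusable resources* (OBMRR), which extends the problem of Karp, Vazirani and Vazirani (1990). The classic problem has analyses that fit on a page. With reusable resources, a change in one random rank can propagate through many rentals, and the known analyses are considerably longer.

**Problem Formulation.** An instance is a bipartite graph $(V,U;E)$ with a weight $r_i$ for each resource $i\in V$, together with a known duration $d\in\mathbb N$. It is fixed in advance by an oblivious adversary. The requests $U=\{1,\dots,n\}$ arrive in order. Each reveals its edges and may be matched irrevocably to an available neighbor $i$, which earns $r_i$. A resource matched at time $t$ is next available at time $t+d$. An algorithm is $\Gamma$-competitive if its expected reward is always at least $\Gamma$ times the offline optimum.

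We assume $r_i>0$. Resources of weight zero add nothing to the optimum, and Periodic Reranking almost surely takes one only when no neighbor of positive weight is available.

**Main Contributions.** Greedy is $1/2$-competitive. Delong et al. (2024), incorporating Udwani (2022), improved this to $0.589$ with *Periodic Reranking* (PR). Their analysis of PR passes through eight lemmas, including two separate inductions on sets of available resources, and ends by minimizing a function of three variables. This suggests the following question.

> *Can reusable resources be analyzed almost as simply as non-reusable ones?*

We show that they can. Our first result is a new proof of their main theorem.

**Theorem 1 (Main Result I; statement due to Delong et al.).** *Periodic Reranking (Algorithm 1) with $\beta=0.89$ is $0.5893$-competitive for vertex-weighted OBMRR, even against the LP relaxation.*

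The simplification has two sources. First, to analyze an edge $(i,j)$, we delete $i$ for the last $d$ arrivals up to $j$, regardless of where the reranking falls. One induction then suffices. Second, $i$ may be sold in this window at its old price or at its new one, and we simply credit it with the smaller of the two expected revenues. We never need to determine which sale occurs, and no threshold for the old price enters the final calculation.

Cheng (2026) has since reached the optimal ratio $1-1/e$ with a policy called delayed restoration. Our second result simplifies both that policy and its proof. It is not needed for Theorem 1.

**Theorem 2 (Main Result II; ratio due to Cheng).** *Delayed Rescaling (Algorithm 2) is $(1-1/e)$-competitive for vertex-weighted OBMRR, even against the LP relaxation.*

Neither proof relies on an outside result. Delong et al. also analyze a second algorithm, based on online correlated selection, with the weaker ratio $0.505$. We do not revisit that algorithm.

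### 1.1. Further Related Work

*Online bipartite allocations.* Karp et al. (1990) proved that $1-1/e$ is the optimal ratio without reuse, and Aggarwal et al. (2011) extended this to vertex weights. The upper bound carries over to OBMRR by taking $d\ge n$. For reusable resources with stochastic durations, Gong et al. (2022) analyze greedy, Goyal et al. (2020) obtain $1-1/e$ for large inventories, and Bei et al. (2026) beat $1/2$ for unit inventories.

*Primal-dual framework.* Splitting each reward between its endpoints, and comparing with a run that lacks one resource, is the method of Devanur et al. (2013). We use the language of prices and utilities from Eden et al. (2021). Lemma 1 is the accounting of Delong et al., written in primal form as in Cheng (2026). Lemma 2 is the comparison of Devanur et al. restricted to a window. Cheng uses this window form to analyze delayed restoration.

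*Periodic reranking.* Chowdhury (2026) retains the coupling lemmas of Delong et al. and optimizes the price function, raising the guarantee to about $0.5994$. Our proof also recovers this bound (Remark 1). The monotonicity used in Step 2 of our proof is a weak form of one of the lemmas of Delong et al.

*Delayed restoration.* Section 4 takes its guiding idea and its outline from Cheng (2026): what a lost bid reveals about a rank should be undone exactly $d$ steps later. Cheng does this by suspending and restoring regions of ranks. The proof passes to an equivalent persistent process, which is then coupled to Poisson point processes. Our contribution is to obtain the same effect by a deterministic rescaling, which makes both constructions unnecessary.

**Organization.** Section 2 sets up the LP and the comparison run. Section 3 proves Theorem 1, and Section 4 proves Theorem 2. Appendix A covers continuous arrival times.

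## 2. LP Relaxation and the Window Comparison

Every offline matching is feasible for the following program, whose variables $x_{i,j}\ge0$ are indexed by edges:

$$
\mathrm{LP}=\max\sum_{(i,j)\in E}r_ix_{i,j}
\quad\text{s.t.}\quad
\sum_i x_{i,j}\le1\ \ \forall j\in U,
\qquad
\sum_{j:\,t\le j<t+d}x_{i,j}\le1\ \ \forall i\in V,\ t\in U.
$$

Both algorithms follow the *posted-price rule*. At time $t$, resource $v$ has a price $p_v(t)\in[0,1]$ and makes the *offer* $r_v(1-p_v(t))$. Request $t$ takes the available neighbor with the largest offer, if there is one. Ties are broken by a fixed order on $V$.

When $t$ takes $v$, we split the reward into the *utility* $u_t=r_v(1-p_v(t))$ and the *revenue* $\alpha_{v,t}=r_vp_v(t)$. All other utilities and revenues are zero. For an edge $(i,j)$, define its *window* and its *gain* by

$$
W_j=\{t\in U: j-d<t\le j\},
\qquad
Z_{i,j}=\frac1{r_i}\Big(u_j+\sum_{t\in W_j}\alpha_{i,t}\Big).
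$$

**Lemma 1.** *If $\mathbb E[Z_{i,j}]\ge\Gamma$ for every edge, the expected reward is at least $\Gamma\cdot\mathrm{LP}$.*

*Proof.* For an optimal $x$,

$$
\sum_{(i,j)\in E}r_ix_{i,j}Z_{i,j}
=\sum_j u_j\sum_i x_{i,j}+\sum_{i,t}\alpha_{i,t}\sum_{j:\,t\le j<t+d}x_{i,j}
\le\sum_j u_j+\sum_{i,t}\alpha_{i,t}.
$$

The right side is the reward of the algorithm. Take expectations. ∎

Now fix an edge $(i,j)$, the matches made before $W=W_j$, and a table of prices $p_v(t)$ for all $v\in V$ and $t\in W$. The *shadow run* starts from these matches and processes $W$ at these prices, but with $i$ deleted. Write the utility of $j$ in the shadow run as $r_i(1-\theta)$. The *threshold* $\theta$ is at most $1$ and may be negative. It depends only on the matches before $W$ and on the prices of resources other than $i$.

**Lemma 2.** *In the actual run,*

*(a) $u_j\ge r_i(1-\theta)$;*

*(b) if $p_i(j)<\theta$, then $i$ is matched in $W$.*

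*Proof.* (a) It suffices to show that, throughout $W$, every resource available in the shadow run is available in the actual run. This holds at the start of $W$. Matches preserve it: if the actual run takes a resource that is available in the shadow run, that resource is the best choice from the larger set, so the shadow run takes it too. Returns preserve it as well: a resource returning during $W$ in the shadow run was matched before $W$, so it returns at the same time in the actual run.

(b) Suppose $i$ is not matched in $W$. Then deleting it changes no choice, so $u_j=r_i(1-\theta)$. Also $i$ is available at $j$, so $u_j\ge r_i(1-p_i(j))$. Hence $p_i(j)\ge\theta$. ∎

## 3. First Algorithm: Periodic Reranking

Divide time into the *periods* $\{1,\dots,d\},\{d+1,\dots,2d\},\dots$. A resource is matched at most once in each period. In terms of prices, the algorithm of Delong et al. reads as follows.

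> **Algorithm 1: Periodic Reranking**, with parameter $\beta>0$.
>
> 1. At the start of each period, every resource $v$ draws an independent uniform $y_v\in[0,1]$. Its price for the whole period is $e^{\beta(y_v-1)}$.
> 2. Each request is matched by the posted-price rule.

### 3.1. Competitive ratio analysis

**Notation.** Let $a=e^{-\beta}$. A price $P$ has density $1/(\beta p)$ on $[a,1]$ and mean $\mu=(1-a)/\beta$. For $\theta\le1$, put

$$
m(\theta)=\mathbb E\big[P\,\mathbf 1\{P<\theta\}\big]=\frac{(\theta-a)^+}{\beta},
\qquad
f_\theta(p)=1-\theta+\min\{p,m(\theta)\}.
$$

We will prove the ratio $\Gamma=\min\{1-a,\ \mathbb E[\min\{P,\mu\}]\}$. Here

$$
\mathbb E[\min\{P,\mu\}]=m(\mu)+\mu\Pr[P\ge\mu]=\frac{\mu-a-\mu\ln\mu}{\beta}.
$$

For $\beta=0.89$ we have $a\approx0.410656$, $\mu\approx0.662185$ and $\ln\mu\approx-0.412211$. The two terms defining $\Gamma$ are $0.58934\ldots$ and $0.58931\ldots$, so $\Gamma>0.5893$.

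**Lemma 3.** *For every fixed $\theta\le1$, we have $1-\theta+m(\theta)\ge\mathbb E[f_\theta(P)]\ge\Gamma$.*

*Proof.* The first inequality is immediate, and so is the second when $\theta\le a$. Otherwise write $\theta=a+\lambda(1-a)$ with $\lambda\in(0,1]$. Then $m(\theta)=\lambda\mu$, and

$$
f_\theta(P)=(1-\lambda)(1-a)+\min\{P,\lambda\mu\}\ \ge\ (1-\lambda)(1-a)+\lambda\min\{P,\mu\}.
$$

Take expectations. ∎

*Proof of Theorem 1.* Fix an edge $(i,j)$ and write $W=W_j$ and $Z=Z_{i,j}$. Call the period of $j$ *new* and the preceding period *old*. The window lies within these two periods, and every request before $W$ precedes the new period.

Let $P$ and $Q$ be the old and new prices of $i$. (If $j$ is in the first period, the old period is empty and $P$ is an unused draw.) Condition on all other prices. Then $P$ alone determines every match before the new period, and hence also $\theta$.

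**Step 1: average over the new price.** Fix $P$. If $i$ is matched in the old part of $W$, then Lemma 2(a) gives

$$
Z\ge1-\theta+P. \tag{1}
$$

Otherwise any match of $i$ in $W$ is at price $Q$, and by Lemma 2(b) there is one whenever $Q<\theta$. Together with Lemma 2(a), this gives

$$
\mathbb E[Z\mid P]\ge1-\theta+m(\theta). \tag{2}
$$

In both cases, $\mathbb E[Z\mid P]\ge f_\theta(P)$.

**Step 2: average over the old price.** Say that $i$ is *sold early* if it is matched in the old period before $W$. Let $I\subseteq[a,1]$ be the set of values of $P$ for which $i$ is not sold early.

If $P\notin I$, then $i$ cannot be matched again in the old period. So (2) applies, and Lemma 3 gives $\mathbb E[Z\mid P]\ge\Gamma$.

To handle $I$, consider the run in which $i$ is withheld during the old period. This run does not depend on $P$, and the actual run follows it through that period until some request takes $i$. We draw two conclusions.

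- All $P\in I$ produce the same matches before $W$, and hence the same threshold $\theta_0$.
- A request that would depart from this run to take $i$ at one price would also do so at any lower price. So an early sale persists when $P$ decreases, and $I$ is an upper interval of $[a,1]$.

The function $f_{\theta_0}$ is nondecreasing, so conditioning on an upper interval cannot lower its mean. If $\Pr[P\in I]>0$, Step 1 and Lemma 3 therefore give

$$
\mathbb E[Z\mid P\in I]\ \ge\ \mathbb E[f_{\theta_0}(P)\mid P\in I]\ \ge\ \mathbb E[f_{\theta_0}(P)]\ \ge\ \Gamma.
$$

Thus $\mathbb E[Z]\ge\Gamma$, and Lemma 1 completes the proof. ∎

**Remark 1.** The price distribution entered only through Lemma 3. With any price distribution on $[0,1]$, and $m(\theta)=\mathbb E[P\,\mathbf 1\{P<\theta\}]$, the same proof gives the ratio $\inf_{\theta\le1}\mathbb E[f_\theta(P)]$.

For example, Chowdhury (2026) uses $P=g(y)$ with $y$ uniform, where

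$$
b=\tfrac14e^{4/e-1},\qquad s(y)=2-4e^{-y},\qquad
g(y)=\begin{cases}be^y,&y\le\ln2,\\ b\,s'(y)e^{s(y)},&y\ge\ln2.\end{cases}
$$

At $\theta=g(y)$, the derivative of $\mathbb E[f_\theta(P)]$ with respect to $y$ is $-g'(y)+g(y)\Pr[P>m(\theta)]$. For $y<\ln2$ we have $m(\theta)<b$, so the probability is $1$. For $y>\ln2$ we have $m(\theta)=be^{s(y)}$ with $0<s(y)<\ln2$, so the probability is $1-s(y)$. In both cases it equals $g'(y)/g(y)$, and the derivative vanishes. The infimum is therefore $1-b\approx0.5994$, which is Chowdhury's bound.

## 4. Second Algorithm: Delayed Rescaling

The analysis above falls short of $1-1/e$ because $i$ may be sold in the window for less than $p_i(j)$. To avoid this loss, the price of an unsold resource should not rise within a window. At the same time, $p_i(j)$ should look like a fresh draw given the history before the window. These are the two properties identified by Cheng (2026). We obtain both by dividing a seed by the upper bound on it that was known $d$ steps earlier.

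### 4.1. Description of the algorithm

Each resource $v$ holds a *seed* $X_v$ and records a *ceiling* $L_v(t)$ after each request $t$.

> **Algorithm 2: Delayed Rescaling.**
>
> Draw independent uniform seeds $X_v\in(0,1]$, and set $L_v(t)=1$ for $t\le0$. For each request $t$:
>
> 1. Match $t$ by the posted-price rule, with $p_v(t)=\exp(-X_v/L_v(t-d))$.
> 2. The winner $w$, if there is one, draws a fresh uniform seed in $(0,1]$ and sets $L_w(t)=1$.
> 3. Every other available neighbor $v$ of $t$ sets
> $$L_v(t)=\max\big\{x\in[0,L_v(t-1)]:\ r_v\big(1-e^{-x/L_v(t-d)}\big)\le u_t\big\}.$$
> 4. All remaining resources set $L_v(t)=L_v(t-1)$.

After request $t$ we have $0<X_v\le L_v(t)$, so the prices are well defined. A ceiling can increase only when its resource is matched. The *history* $H_t$, which lists the winners and utilities of requests $1,\dots,t$, determines all ceilings up to time $t$.

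### 4.2. Competitive ratio analysis

**Lemma 4.** *Given $H_t$, the vector of seeds held after request $t$ is uniform on the box $\prod_v(0,L_v(t)]$.*

*Proof.* This holds for $t=0$. Assume it for $t-1$ and condition on $H_{t-1}$, which fixes the available neighbors of $t$. If there are none, nothing changes and nothing is learned.

Otherwise each of their offers is a known, continuous, strictly increasing function of the corresponding seed, and ties have probability zero. Learning the winner $w$ and the utility $u_t$ is thus the same as learning $w$ and $X_w$.

For a fixed $w$ and a given value of $X_w$, the other seeds are uniform on $\prod_{v\ne w}(0,L_v(t-1)]$. Up to ties, $w$ wins exactly when they lie in the sub-box $\prod_{v\ne w}(0,L_v(t)]$ that lines 3 and 4 compute from the offer of $w$. Given $H_t$, they are therefore uniform on this sub-box. Finally, the new seed of $w$ is independent of them and uniform on $(0,1]$. ∎

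*Proof of Theorem 2.* Fix an edge $(i,j)$, and let $W=W_j$ and $s=\max\{j-d,0\}$. Let $X_v$ denote the seed held by $v$ at the start of $W$. Condition on $H_s$ and on $X_v$ for all $v\ne i$.

A resource available at $t\in W$ has not been matched earlier in $W$, so it still holds this seed. The algorithm therefore processes $W$ according to the price table

$$
p_v(t)=\exp\big(-X_v/L_v(t-d)\big),\qquad v\in V,\ t\in W.
$$

Since $t-d\le s$, the conditioning fixes all entries with $v\ne i$. It also fixes the matches before $W$, and so it fixes $\theta$. By Lemma 4, $X_i/L_i(s)$ is uniform on $(0,1]$. Hence the entry $Q=p_i(j)=\exp(-X_i/L_i(s))$ has density $1/q$ on $[1/e,1]$.

If $Q<\theta$, then $i$ is matched at some $t\in W$ by Lemma 2(b). Being available at $t$, it was not matched at any time in $(t-d,s]$. Thus $L_i(t-d)\ge L_i(s)$, which means $p_i(t)\ge Q$. With Lemma 2(a), and still under the conditioning,

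$$
\mathbb E[Z_{i,j}]\ \ge\ 1-\theta+\mathbb E\big[Q\,\mathbf 1\{Q<\theta\}\big]
\ =\ 1-\theta+(\theta-1/e)^+\ \ge\ 1-1/e.
$$

Remove the conditioning and apply Lemma 1. ∎

## 5. Conclusion

With a common duration, no resource is used twice within a window, so the classic comparison argument applies there. What remains is to understand the price of one resource given the past. For Periodic Reranking, the absence of an early sale only pushes the old price up, which helps the bound. For Delayed Rescaling, the ceiling cancels this effect exactly.

**Open problems.** Our argument does not determine the exact competitive ratio of Periodic Reranking. It also needs a common duration: otherwise a competitor may be matched and return inside the window of $i$, and the induction in Lemma 2(a) breaks down. We do not know whether $1-1/e$ is attainable for unit inventories with resource-dependent durations.

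## Appendix A. Continuous Arrival Times

Suppose requests arrive at times $0\le\tau_1<\dots<\tau_n$, and a resource matched to $t$ is busy during $(\tau_t,\tau_t+d]$. Set $W_j=\{t\le j:\tau_j-\tau_t\le d\}$, and write the resource constraints of the LP as $\sum_{j:\,t\in W_j}x_{i,j}\le1$. A resource matched in $W_j$ does not return within $W_j$, and a resource not matched in $W_j$ is available at $j$. So Lemmas 1 and 2 hold with the same proofs.

For Theorem 1, use the periods $[kd,(k+1)d)$. A resource is still matched at most once per period. The window $W_j$ still lies in the old and new periods, and every request before it precedes the new period. These are the only facts about time that the proof uses.

For Theorem 2, replace the index $t-d$ throughout by the last request before $W_t$, or by $0$ if there is none. This index is nondecreasing in $t$, and the proof is unchanged.
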